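\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\lcm}{lcm}

\title{Complements and separators for unary unambiguous automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that complementing an $n$-state unambiguous automaton over a one-letter alphabet requires $n^{\Theta(\log n/\log\log n)}$ states in the worst case. We also prove that the worst-case size of an unambiguous automaton separating two disjoint $n$-state unary automata is $n^{(1/2+o(1))\log n/\log\log n}$. Our examples are configurations of boxes in high dimensions, carried over to the integers by the Chinese Remainder Theorem.
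\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A {\em unary automaton} is a finite directed graph, with loops allowed, in which some vertices are marked as initial and some as final. The vertices are called {\em states}. A walk is {\em accepting} if it leads from an initial state to a final one, and the {\em language} of the automaton is the set $K\subset\NN_0=\{0,1,2,\dots\}$ of the lengths of its accepting walks. The automaton is {\em unambiguous} if no two accepting walks have the same length. These are the usual nondeterministic and unambiguous finite automata over an alphabet with one letter.

Deterministic automata can be complemented without adding any states. For unambiguous automata, the cost of this operation is a basic problem of the theory; see \cite{Colcombet, Okhotin}. We study it together with a related problem on separation.

\medskip\noindent
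{\bf (Complementation)} Suppose that $K$ is the language of an unambiguous unary automaton with at most $n$ states. How many states are needed to recognize $\NN_0\setminus K$?

\medskip\noindent
{\bf (Separation)} Suppose that two unary automata, with at most $n$ states each, have disjoint languages $K_1$ and $K_2$. How many states does an unambiguous automaton need if its language is to contain $K_1$ and avoid $K_2$?

\medskip

Let $c(n)$ be the worst-case answer to the first question when the new automaton must be unambiguous, and let $c_0(n)\leq c(n)$ be the answer when it may be arbitrary. Let $s(n)$ be the worst-case answer to the second question.

Both questions are really about tilings of the integers. Apart from an initial segment, the language of an unambiguous unary automaton is a union of pairwise disjoint residue classes. To complement it unambiguously, we have to extend this packing to a partition of $\ZZ$ into residue classes. Accordingly, let $e(n)$ be the least number such that every family of pairwise disjoint residue classes with moduli at most $n$ extends to a partition of $\ZZ$ into residue classes with moduli at most $e(n)$.

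We take our approach from the work of Bruce and {\L}aba \cite{BL} on Keller properties. To produce an integer tiling with unexpected behaviour, they begin with a tiling by boxes in many dimensions, adjust it so that its period in each direction is a power of a different prime, and project it to $\ZZ$. We apply this strategy to packings. We construct a family of disjoint boxes that leaves only a very narrow hole around the origin, and we transfer it to the integers in the same way. For separation, we use a weighted form of the cuboid test for cyclotomic divisibility \cite[Proposition 3.2]{BL}.

\subsection{Earlier work on unambiguous automata}

Okhotin \cite{Okhotin} proved that $c(n)\geq n^{2-o(1)}$. Colcombet \cite{Colcombet} conjectured that complementation and separation have polynomial cost over every alphabet. Raskin \cite{Raskin} disproved the conjecture on complementation by showing that
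$$
c_0(n)\geq n^{(\log\log\log n)^{\gamma}}
$$
for some $\gamma>0$. His construction is based on tournaments, and it already treats the residues modulo different primes as independent coordinates. In the opposite direction, Czerwi\'nski, D\k{e}bski, Gogasz, Hoi, Jain, Skrzypczak, Stephan, and Tan \cite{CDG} obtained the quasipolynomial bound $c(n)\leq n^{O(\log n)}$.

Over a two-letter alphabet, G\"o\"os, Kiefer, and Yuan \cite{GKY} proved the lower bounds $n^{\log n/(\log\log n)^{O(1)}}$ for complementation and $n^{\Omega(\log n)}$ for separation. The first of these rests on unambiguous Boolean formulas whose negations require long certificates. Such formulas were constructed by G\"o\"os \cite{Goos}, using projective planes. A nearly quadratic gap was obtained by Balodis, Ben-David, G\"o\"os, Jain, and Kothari \cite{BBGJK}, and a quadratic one in a preprint of Pabbaraju \cite{Pab}.

\subsection{Results}

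All logarithms are natural. We write
$$
\Psi(n):=\frac{(\log n)^2}{\log\log n}.
$$
Our first theorem shows that the cost of complementation is $n^{\Theta(\log n/\log\log n)}$, whether or not the complement is required to be unambiguous. To our knowledge, the lower and upper bounds are both new.

\begin{theorem}\label{thm-complement}
As $n\to\infty$, we have
$$
\Big(\frac18-o(1)\Big)\Psi(n)\leq \log c_0(n)\leq \log c(n)\leq \Big(\frac14+o(1)\Big)\Psi(n).
$$
\end{theorem}

The same proof applies to packings of residue classes.

\begin{theorem}\label{thm-classes}
As $n\to\infty$, we have
$$
\Big(\frac18-o(1)\Big)\Psi(n)\leq \log e(n)\leq \Big(\frac14+o(1)\Big)\Psi(n).
$$
\end{theorem}

We have not determined the leading constant in these two theorems. For separation, we can.

\begin{theorem}\label{thm-separation}
As $n\to\infty$, we have
$$
\log s(n)=\Big(\frac12+o(1)\Big)\Psi(n).
$$
\end{theorem}

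In view of \cite{GKY}, separation is therefore strictly cheaper over one letter than over two.

Several ingredients of our proofs have Boolean precedents. The use of a finite plane to make any two boxes disjoint goes back to \cite{Goos}. The idea of settling a conflict by comparing the positions of first nonzero entries is borrowed from \cite{Pab}; here those positions become $p$-adic valuations. Our upper bounds adapt the classical construction of a decision tree from certificates (see \cite{BdW}), and a refinement procedure of this kind also underlies \cite{CDG}. The example for separation is a thinned version of the AND--OR function. We do not rely on any theorem from these works. The only nontrivial external result we need is the prime number theorem.

Section \ref{sec-dictionary} translates automata into periodic sets and periodic sets into boxes. Section \ref{sec-refine} contains the refinement procedure behind all of our upper bounds. Theorems \ref{thm-complement} and \ref{thm-classes} are proved in Section \ref{sec-complement}, and Theorem \ref{thm-separation} in Section \ref{sec-separation}. Section \ref{sec-final} comments on the constant left open in Theorem \ref{thm-complement}.

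\section{Correspondence between unary automata and box packings}\label{sec-dictionary}

\subsection{Automata and periodic sets}

\begin{definition}
A {\em system} $\calP$ is a finite family of sets $P_i\subset\ZZ$, each given with a period $m_i\in\NN$, so that $P_i+m_i=P_i$. Its {\em size} is $\sum_i m_i$, and its union is denoted by $\bigcup\calP$. The system is {\em disjoint} if the sets $P_i$ are pairwise disjoint.
\end{definition}

\begin{lemma}\label{to-automaton}
Let $\calP$ be a system of size $w$, and let $t_0\in\NN_0$. Assume that $K\subset\NN_0$ agrees with $\bigcup\calP$ on $[t_0,\infty)$. Then $K$ is the language of an automaton with $w+t_0$ states, which is unambiguous if $\calP$ is disjoint.
\end{lemma}

\begin{proof}
For each $i$, take the directed cycle $x\to x+1$ on $\ZZ_{m_i}$, with final states $P_i$ mod $m_i$. If $t_0=0$, make the state $0$ of each cycle initial. Otherwise, add a directed path $0\to1\to\dots\to t_0-1$ with initial state $0$ and final states $K\cap[0,t_0)$, and join its last state to the state $t_0$ mod $m_i$ of each cycle. For $t<t_0$, there is one accepting walk of length $t$ if $t\in K$, and none otherwise. For $t\geq t_0$, there is one for each $i$ such that $t\in P_i$.
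\end{proof}

The converse is a version of the normal forms due to Chrobak \cite{Chrobak} and to Jiang, McDowell, and Ravikumar \cite{JMR}. We prove the statement that we will use.

\begin{lemma}\label{to-system}
Let $K$ be the language of a unary automaton with at most $n$ states. Then there is a system $\calP$ of size at most $n$ such that $K$ agrees with $\bigcup\calP$ on $[11n^2,\infty)$. If the automaton is unambiguous, $\calP$ may be chosen disjoint.
\end{lemma}

\begin{proof}
Let $C$ range over the strongly connected components that contain a cycle, and let $m_C\leq |C|$ be the greatest common divisor of the lengths of the simple cycles in $C$. Define $P_C$ to be the union of the classes $t+m_C\ZZ$, where $t$ ranges over the lengths of the accepting walks that meet $C$. This system has size at most $n$. A walk of length at least $n$ repeats a state, so every $t\in K$ with $t\geq n$ belongs to some $P_C$.

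Conversely, let $t\in P_C$ with $t\geq 11n^2$. We claim that some accepting walk of length $t$ meets $C$. Choose an accepting walk through a state $v\in C$ whose length is congruent to $t$ mod $m_C$, and cut it in two at $v$. Whenever one of the two parts visits the same state at two times congruent mod $m_C$, delete the portion between these times. We are left with an accepting walk through $v$ of length $t'<2n^2$, where $t'\equiv t$ mod $m_C$.

The length of each simple cycle in $C$ is the difference of the lengths of two closed walks at $v$, both at most $3n$: we go to the cycle and return, with or without traversing it. Thus the lengths up to $3n$ of the nonempty closed walks at $v$ have greatest common divisor $m_C$. Fix one such length $a$. Every multiple of $m_C$ is congruent mod $a$ to a sum of fewer than $a$ of these lengths. Hence every multiple of $m_C$ exceeding $9n^2$ is the length of a closed walk at $v$. This applies to $t-t'$, and the claim follows.

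Assume now that the automaton is unambiguous, and that $P_C\cap P_{C'}\neq\emptyset$ for some $C\neq C'$. The intersection is periodic, so it contains some $t\geq 11n^2$. By the claim, the unique accepting walk of length $t$ meets both $C$ and $C'$. Choose nonempty closed walks in $C$ and $C'$, based at states of this walk, and let $a$ and $a'$ be their lengths. Inserting either $a'$ copies of the first or $a$ copies of the second, we get two accepting walks of length $t+aa'$. They spend different amounts of time in $C$, a contradiction.
\end{proof}

\subsection{Periodic sets and boxes}

We write $v_p(m)$ for the exponent of a prime $p$ in $m$. Let $W$ be a common multiple of all the periods under consideration. As in \cite[Section 2]{BL}, we give each prime its own direction, using the isomorphism
\begin{equation}\label{CRT}
\ZZ_W\cong\bigoplus_{p|W}\ZZ_{p^{v_p(W)}}.
\end{equation}
A class $a+m\ZZ$ with $m|W$ becomes a box, whose side in the $p$ direction consists of the residues congruent to $a$ mod $p^{v_p(m)}$. Two boxes are disjoint exactly when their sides in some direction are disjoint. In arithmetic terms,
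\begin{equation}\label{meet}
(a+m\ZZ)\cap(a'+m'\ZZ)\neq\emptyset\quad\Longleftrightarrow\quad a\equiv a' \mod \gcd(m,m').
\end{equation}
Note also that membership in a set of period $m$ depends only on the coordinates in the directions $p|m$.

\section{Refinement tools}\label{sec-refine}

By a {\em tiling}, we will mean a partition of $\ZZ$ into finitely many residue classes. Its {\em weight} is the sum of the distinct moduli that occur in it. Grouping together the classes with equal moduli, we see that any union of classes of a tiling is the union of a disjoint system whose size is at most the weight.

\begin{proposition}\label{refine}
The following statements hold, with error terms depending only on $n$.
\begin{itemize}
\item[(i)] Let $\calP$ be a disjoint system whose periods are all at most $n$. Then there is a tiling with moduli at most $\exp((\frac14+o(1))\Psi(n))$ in which every class is either contained in $\bigcup\calP$ or disjoint from it. If $\calP$ has size at most $n$, the weight of the tiling obeys a bound of the same form.
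\item[(ii)] Let $\calP$ and $\calQ$ be systems of size at most $n$ whose unions are disjoint. Then there is a tiling of weight at most $\exp((\frac12+o(1))\Psi(n))$ in which no class meets both $\bigcup\calP$ and $\bigcup\calQ$.
\end{itemize}
\end{proposition}

We first remove the effect of the small primes. Assume that $n$ is large, and let
$$
y:=\Big(\frac{\log n}{\log\log n}\Big)^2,\qquad J:=\Big\lfloor\frac{\log n}{\log y}\Big\rfloor,
$$
so that $\log y=(2+o(1))\log\log n$. For each prime $p$, let $\hat p$ be the least power of $p$ with $\hat p\geq y$. Let $\calG$ be the set of all products of the numbers $\hat p$, with repetitions allowed and with $1$ included. Then $\calG$ is closed under $\gcd$ and $\lcm$, and
\begin{equation}\label{jump}
g,g'\in\calG,\quad g|g',\quad g\neq g'\quad\Longrightarrow\quad g'\geq yg.
\end{equation}
Put $B:=\prod_{p<y}\hat p$. Since $\hat p<y^2$ for $p<y$, the prime number theorem gives
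\begin{equation}\label{B-small}
\log B=O(y)=o(\Psi(n)).
\end{equation}
For $m\in\NN$, let $m^*$ be the largest divisor of $m$ that belongs to $\calG$. Then $m/m^*$ divides $B$. Hence a set of period $m$ also has period $Bm^*$.

\begin{lemma}\label{progress}
Let $P$ and $Q$ be disjoint sets with periods $m$ and $l$, respectively. Assume that both meet the same residue class modulo $BM$, where $M\in\calG$. Let $M'=\lcm(M,m^*)$. Then
$$
\gcd(l^*,M')\geq y\gcd(l^*,M).
$$
\end{lemma}

\begin{proof}
Choose $a\in P$ and $a'\in Q$ with $a\equiv a'$ mod $BM$. The classes $a+Bm^*\ZZ\subset P$ and $a'+Bl^*\ZZ\subset Q$ are disjoint. By (\ref{meet}), the number $g=\gcd(m^*,l^*)$ does not divide $M$. Thus $g$ divides $\gcd(l^*,M')$ but not $\gcd(l^*,M)$, and we may apply (\ref{jump}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{refine}]
In both parts, we start with the residue classes modulo $B$, which have {\em depth} $0$. To {\em split} a class of modulus $BM$ and depth $j$ by a set $P_i\in\calP$ means to replace it by its subclasses modulo $B\lcm(M,m_i^*)$. These have depth $j+1$. Every modulus obtained in this way belongs to $B\calG$. Let $w_j$ be the sum of the distinct moduli that occur at depth $j$, so that $w_0=B$.

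(i) We say that $P_i$ {\em cuts} a class $D$ if $D$ meets both $P_i$ and its complement. As long as some class is cut by some $P_i$, we choose one such $P_i$ and split the class by it. We claim that
\begin{equation}\label{invariant}
\hbox{if $P_i$ cuts a class of depth $j$ and modulus $BM$, then }\gcd(m_i^*,M)\geq y^j.
\end{equation}
This is trivial for $j=0$. Suppose that $D$ is split by $P_i$, and that $P_{i'}$ cuts one of the resulting subclasses. Then $P_{i'}$ cuts $D$. We also have $i'\neq i$, since $P_i$ has period $Bm_i^*$. Thus $P_i$ and $P_{i'}$ are disjoint and both meet $D$, and Lemma \ref{progress} completes the induction.

Since $m_i^*\leq n$, no class of depth greater than $J$ is cut. The procedure therefore ends with a tiling in which no class is cut by any $P_i$. Each class is then contained in $\bigcup\calP$ or disjoint from it.

By (\ref{invariant}), a split by $P_i$ at depth $j$ multiplies the modulus by at most $m_iy^{-j}$. We have $ny^{-j}\geq1$ for $j\leq J$, so that all moduli are bounded by
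\begin{equation}\label{product}
B\prod_{j=0}^{J}ny^{-j}=B\exp\Big(\frac{(\log n)^2}{2\log y}+O(\log n)\Big)
=\exp\Big(\Big(\frac14+o(1)\Big)\Psi(n)\Big),
\end{equation}
where we used (\ref{B-small}).

Assume in addition that $\sum_i m_i\leq n$. The modulus created by a split is determined by the previous modulus and the index $i$. Summing over these two choices, we get
$$
w_{j+1}\leq w_j\sum_i m_iy^{-j}\leq w_j\,ny^{-j}.
$$
Hence each of $w_0,\dots,w_{J+1}$ is bounded by (\ref{product}), and the weight is at most $J+2$ times that quantity.

(ii) As long as some class meets both $\bigcup\calP$ and $\bigcup\calQ$, we split it by a set $P_i$ that meets it. Let $Q\in\calQ$ have period $l$. Since $Q$ is disjoint from every $P_i$, Lemma \ref{progress} shows by induction that $\gcd(l^*,M)\geq y^j$ whenever $Q$ meets a class of depth $j$ and modulus $BM$. Again, no class of depth greater than $J$ is split. A split by $P_i$ multiplies the modulus by at most $m_i$, so that $w_{j+1}\leq nw_j$. The weight of the final tiling is at most
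\[
(J+2)Bn^{J+1}=\exp\Big(\Big(\frac12+o(1)\Big)\Psi(n)\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm-complement} and \ref{thm-classes}}\label{sec-complement}

\subsection{The upper bounds}

Let $K$ be the language of an unambiguous automaton with at most $n$ states, and let $\calP$ be the disjoint system from Lemma \ref{to-system}. By Proposition \ref{refine} (i), the set $\ZZ\setminus\bigcup\calP$ is the union of a disjoint system of size at most $\exp((\frac14+o(1))\Psi(n))$. It agrees with $\NN_0\setminus K$ on $[11n^2,\infty)$. Lemma \ref{to-automaton} now gives the upper bound on $c(n)$.

Similarly, a family of disjoint residue classes with moduli at most $n$ is a disjoint system $\calP$. To extend it to a tiling, we add those classes from Proposition \ref{refine} (i) that avoid $\bigcup\calP$. This gives the upper bound on $e(n)$.

\subsection{Construction of the packing}

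Let $q$ be a large prime, and consider the affine plane $\FF_q^2$. It has $q^2$ points and $q^2+q$ lines. Each line contains $q$ points, each point lies on $q+1$ lines, and any two points lie on a common line.

Our boxes will have one direction for each line. Assign the $q^2+q$ smallest primes greater than $q$ to the lines, and write $p_\lambda$ for the prime assigned to $\lambda$. Each of these primes is $O(q^2\log q)$, so that their product $\Pi$ satisfies
\begin{equation}\label{Pi}
\log\Pi\leq(2+o(1))q^2\log q.
\end{equation}
For each line $\lambda$, fix a bijection $d_\lambda:\lambda\to\{1,\dots,q\}$. Its values are distinct and nonzero modulo $p_\lambda$.

Given a point $u\in\FF_q^2$ and a vector $r=(r_\lambda)_{\lambda\ni u}$ of positive integers, define
\begin{equation}\label{def-C}
C(u,r):=\Big\{t\in\ZZ:\ t\equiv d_\lambda(u)\,p_\lambda^{r_\lambda-1}\ \hbox{mod }p_\lambda^{r_\lambda}\ \hbox{ for all }\lambda\ni u\Big\}.
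\end{equation}
This is a residue class with modulus
$$
m(u,r):=\prod_{\lambda\ni u}p_\lambda^{r_\lambda}.
$$
Informally, each line reads the lowest nonzero digit of $t$ in base $p_\lambda$ and uses it to select at most one of its points. The classes $C(u,r)$ consist of those $t$ for which all lines through $u$ select $u$.

Let $N:=q^{4q}$, and let $\calC_q$ be the family of all classes $C(u,r)$ with $m(u,r)\leq N$.

\begin{lemma}\label{packing}
The family $\calC_q$ is a disjoint system of size at most $n_q:=q^2\,16^q\,q^{4q}$, and its union does not contain $0$.
\end{lemma}

\begin{proof}
Every $t\in C(u,r)$ is nonzero and satisfies $v_{p_\lambda}(t)=r_\lambda-1$ for all $\lambda\ni u$. In particular, $C(u,r)$ and $C(u,r')$ are disjoint for $r\neq r'$. Suppose that $t\in C(u,r)\cap C(u',r')$ with $u\neq u'$, and let $\lambda$ be the line through $u$ and $u'$. Comparing valuations, we get $r_\lambda=r'_\lambda$. Then (\ref{def-C}) gives $d_\lambda(u)\equiv d_\lambda(u')$ mod $p_\lambda$, which is false.

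Since $p_\lambda>q$, the condition $m(u,r)\leq N$ implies that $\sum_{\lambda\ni u} r_\lambda\leq 4q$. For each $u$, there are at most $\binom{4q}{q+1}\leq 16^q$ such vectors $r$. Thus $\calC_q$ has at most $q^216^q$ members, each of modulus at most $N$.
\end{proof}

The next lemma says that the hole at the origin is narrow.

\begin{lemma}\label{hole}
Let $M\in\NN$, and assume that $M\ZZ$ is disjoint from $\bigcup\calC_q$. Then $M>N^q/\Pi$. In particular,
\begin{equation}\label{M-large}
\log M\geq(2-o(1))q^2\log q.
\end{equation}
\end{lemma}

\begin{proof}
Fix a point $u$, and set $r_\lambda=v_{p_\lambda}(M)+1$ for all $\lambda\ni u$. Then
$$
\gcd(M,m(u,r))=\prod_{\lambda\ni u}p_\lambda^{r_\lambda-1},
$$
and this number divides every element of $C(u,r)$. By (\ref{meet}), the class $C(u,r)$ meets $M\ZZ$. It follows that it does not belong to $\calC_q$, so that
$$
\prod_{\lambda\ni u}p_\lambda^{v_{p_\lambda}(M)+1}>N.
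$$
We multiply these inequalities over all $q^2$ points $u$. Each line occurs $q$ times, and hence
$$
(M\Pi)^q\geq\prod_\lambda p_\lambda^{q(v_{p_\lambda}(M)+1)}>N^{q^2}.
$$
This proves the first assertion. The second follows from (\ref{Pi}), since $\log N^q=4q^2\log q$.
\end{proof}

\subsection{The lower bounds}

Given a large $n$, let $q$ be the largest prime such that $n_q\leq n$. The ratio of consecutive primes tends to $1$, so that $\log n=(4+o(1))q\log q$ and
$$
\Psi(n)=(16+o(1))q^2\log q.
$$
Thus (\ref{M-large}) reads
\begin{equation}\label{M-final}
\log M\geq\Big(\frac18-o(1)\Big)\Psi(n).
\end{equation}

In any tiling that extends $\calC_q$, the class containing $0$ has the form $M\ZZ$ and avoids $\bigcup\calC_q$. Therefore $M$ satisfies (\ref{M-final}). This completes the proof of Theorem \ref{thm-classes}.

Next, let $K=\NN_0\cap\bigcup\calC_q$. By Lemmas \ref{to-automaton} and \ref{packing}, this is the language of an unambiguous automaton with at most $n$ states. Suppose that $\NN_0\setminus K$ is the language of an automaton with $n'$ states, not necessarily unambiguous. Let $\calP$ be the system that Lemma \ref{to-system} associates with the latter automaton.

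Choose $t\geq 11(n')^2$ divisible by all the periods in $\calP$ and all the moduli in $\calC_q$. Since $0\notin K$, we have $t\notin K$. Hence $t$ belongs to a set $P\in\calP$, with period $M\leq n'$. As $M|t$, we have $M\ZZ\subset P$. It follows that all sufficiently large multiples of $M$ avoid $\bigcup\calC_q$, and by periodicity so does all of $M\ZZ$. By Lemma \ref{hole}, $M$ satisfies (\ref{M-final}), and therefore so does $n'$. This completes the proof of Theorem \ref{thm-complement}.

\section{Proof of Theorem \ref{thm-separation}}\label{sec-separation}

\subsection{The upper bound}

Let $K_1$ and $K_2$ be disjoint languages of automata with at most $n$ states, and let $\calP$ and $\calQ$ be the corresponding systems from Lemma \ref{to-system}. Their unions are periodic and have no large common elements, so they are disjoint. Let $U$ be the union of those classes from Proposition \ref{refine} (ii) that meet $\bigcup\calP$. Then $U$ contains $\bigcup\calP$ and avoids $\bigcup\calQ$. The set
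$$
K:=\big(K_1\cap[0,11n^2)\big)\cup\big(U\cap[11n^2,\infty)\big)
$$
therefore contains $K_1$ and avoids $K_2$. By Lemma \ref{to-automaton}, it is the language of an unambiguous automaton with at most $\exp((\frac12+o(1))\Psi(n))$ states.

\subsection{Setup for the lower bound}

Let $k$ be large, let $[k]=\{1,\dots,k\}$, and put $h=\lceil k/\log k\rceil$. Arrange the first $k^2$ primes in an array $(p_{ij})_{i,j\in[k]}$. The largest of them, $p_{\max}$, satisfies $\log p_{\max}=(2+o(1))\log k$.

One of our automata will look for a row in which every prime divides $t$. The other will look for a prime in each row that does not divide $t$. Allowing all $k^k$ choices of these primes would be too expensive for the sharp constant, so we use a smaller family.

\begin{lemma}\label{transversals}
There is a family $\calF$ of at most $F_k:=\lceil k^2(\log k)^k\rceil$ functions $f:[k]\to[k]$ with the following property. Whenever $S_1,\dots,S_k\subset[k]$ each have at least $h$ elements, some $f\in\calF$ satisfies $f(i)\in S_i$ for all $i$.
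\end{lemma}

\begin{proof}
Choose $F_k$ functions independently and uniformly at random. For fixed $S_1,\dots,S_k$, each function succeeds with probability at least $(h/k)^k\geq(\log k)^{-k}$. The probability that all of them fail is at most $\exp(-k^2)$, and there are at most $2^{k^2}$ choices of the sets.
\end{proof}

For $i\in[k]$ and $f\in\calF$, define
\begin{align*}
P_i&:=\{t\in\ZZ:\ p_{ij}\,|\,t\hbox{ for all }j\in[k]\},\\
Q_f&:=\{t\in\ZZ:\ p_{i,f(i)}\nmid t\hbox{ for all }i\in[k]\}.
\end{align*}
Each of these sets has a period at most $p_{\max}^k$, and $P_i\cap Q_f=\emptyset$ for all $i$ and $f$. By Lemma \ref{to-automaton}, the disjoint sets $K_1=\NN_0\cap\bigcup_iP_i$ and $K_2=\NN_0\cap\bigcup_fQ_f$ are languages of automata with at most $N_k:=F_k\,p_{\max}^k$ states. We have $\log N_k=(2+o(1))k\log k$, so that
\begin{equation}\label{Psi-k}
\Psi(N_k)=(4+o(1))k^2\log k.
\end{equation}

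\subsection{A weighted cuboid}

For $z\in\{0,1\}^k$, let $|z|=z_1+\dots+z_k$, and define
$$
\omega(z):=(-1)^{|z|}\prod_{j=1}^{h-1}\Big(1-\frac{|z|}{j}\Big).
$$
Thus $\omega(0)=1$, and $\omega(z)=0$ if $0<|z|<h$. The signs are those of an ordinary cuboid \cite[Definition 3.1]{BL}. The extra factor removes the vertices about which Lemma \ref{transversals} says nothing.

\begin{lemma}\label{cuboid}
If $\varphi:\{0,1\}^k\to\RR$ depends on at most $k-h$ coordinates, then
$$
\sum_{z\in\{0,1\}^k}\omega(z)\varphi(z)=0.
$$
\end{lemma}

\begin{proof}
The function $(-1)^{|z|}\omega(z)\varphi(z)$ is given by a polynomial of degree at most $(h-1)+(k-h)<k$. Each of its monomials omits some variable. The alternating sum of that monomial over the cube vanishes, as we see by summing over the omitted variable first.
\end{proof}

Consider an unambiguous automaton with $n'$ states whose language contains $K_1$ and avoids $K_2$. Lemma \ref{to-system} provides a disjoint system of sets $R_\alpha$ with periods $m_\alpha\leq n'$. By disjointness and periodicity, the function
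$$
g:=\sum_\alpha\mathbf 1_{R_\alpha}
$$
equals $1$ on each $P_i$ and $0$ on each $Q_f$.

Let $W$ be a common multiple of all the $m_\alpha$ and all the $p_{ij}$. For a matrix $x\in\{0,1\}^{k\times k}$ with rows $x_1,\dots,x_k$, choose an integer $t(x)$ whose coordinate in (\ref{CRT}) is $x_{ij}$ in the $p_{ij}$ direction for all $i,j$, and $0$ in every other direction. Then $p_{ij}|t(x)$ if and only if $x_{ij}=0$. We give $x$ the weight
$$
\Omega(x):=\omega(x_1)\cdots\omega(x_k).
$$

Assume that $\Omega(x)\neq0$. If some row $x_i$ is zero, then $t(x)\in P_i$ and $g(t(x))=1$. Otherwise, every row has at least $h$ entries equal to $1$. By Lemma \ref{transversals}, we then have $t(x)\in Q_f$ for some $f\in\calF$, and $g(t(x))=0$.

Lemma \ref{cuboid} with $\varphi=1$ gives $\sum_z\omega(z)=0$. Consequently $\sum_x\Omega(x)=0$, and
$$
\sum_x\Omega(x)\big(1-g(t(x))\big)=\Big(\sum_{z\neq0}\omega(z)\Big)^k=(-1)^k.
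$$
It follows that for some $\alpha$,
\begin{equation}\label{unbalanced}
\sum_x\Omega(x)\mathbf 1_{R_\alpha}(t(x))\neq0.
\end{equation}
The function $x\mapsto\mathbf 1_{R_\alpha}(t(x))$ depends only on the entries $x_{ij}$ with $p_{ij}|m_\alpha$. If some row contained at most $k-h$ such entries, we could sum over that row first, and Lemma \ref{cuboid} would contradict (\ref{unbalanced}). Hence $m_\alpha$ has more than $k(k-h)$ distinct prime factors, and
\begin{equation}\label{sep-final}
\log n'\geq\log m_\alpha\geq\log\big((k(k-h))!\big)=(2-o(1))k^2\log k.
\end{equation}

Finally, given a large $n$, let $k$ be the largest integer such that $N_k\leq n$. Applying (\ref{Psi-k}) to $k$ and $k+1$, we get $\Psi(n)=(4+o(1))k^2\log k$. By (\ref{sep-final}), we have $\log s(n)\geq(\frac12-o(1))\Psi(n)$, and the theorem is proved.

\section{Box packings and the constant in Theorem \ref{thm-complement}}\label{sec-final}

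We end with an informal account of the three constants. The relevant primes have size roughly $(\log n)^2$. A residue class with modulus at most $n$ can therefore impose about $k=\log n/(2\log\log n)$ conditions on digits, and a class that imposes $k^2$ conditions has modulus about $\exp(\Psi(n)/2)$.

For separation, the procedure of Section \ref{sec-refine} runs for $k$ rounds and fixes up to $k$ digits in each. Section \ref{sec-separation} shows that essentially all $k^2$ digits may be needed. For complementation, the box used at depth $j$ already has $j$ of its digits fixed, which lowers the total to $k^2/2$. The boxes in $\calC_q$ spend half of their $k$ conditions on being disjoint from one another, and the other half on approaching the origin. This forces $k^2/4$ digits.

We do not know whether a different packing can do better. In particular, it remains open whether $\log c(n)/\Psi(n)$ and $\log c_0(n)/\Psi(n)$ converge, and if they do, whether their limits are equal.

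\end{document}
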